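# The Spectrum and Kähler Potential of Warped Flux Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study type IIB compactifications with imaginary self-dual flux and constant axio-dilaton, at finite warping. All massive bosonic fluctuations, of spin 0, 1 and 2, are shown to obey one system of equations on the unwarped Calabi-Yau. The system is linear in the flux and in the warp factor $e^{-4A}$, and no constraints remain. It follows from a duality to an eleven dimensional pp-wave and does not require supersymmetry. It excludes tachyons of positive warped norm and gives the first warping correction to the masses of the stabilized moduli. For supersymmetric flux we also derive the exact classical Kähler potential and holomorphic coordinates on the whole moduli space, including its complex structure and axio-dilaton directions.

## 1 Introduction

Warping generates hierarchies in type IIB flux vacua [2] and describes confinement in their gauge theory duals [3]. It also lowers the Kaluza-Klein (KK) scale and changes the kinetic terms of the moduli. Both effects must be understood before masses and couplings can be computed in four dimensions.

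Shiu, Torroba, Underwood and Douglas [1] gave a quadratic action for the metric moduli and their KK towers. Its wavefunctions are subject to differential constraints that were left unsolved, and its Kähler potential is quadratic in the fluctuations. Here we solve the constraints for all massive bosonic modes, and obtain the Kähler potential to all orders in the moduli.

### 1.1 The GKP background

We set $2\kappa_{10}^2=1$. Let $X$ be a compact threefold of holonomy $SU(3)$, with Ricci-flat metric $g$, Kähler form $J$ and holomorphic form $\Omega$. We work on the cover of an O3 orientifold. The backgrounds of [2] have constant $\tau=\tau_1+i\tau_2$ and

$$ds^2=Z^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+Z^{1/2}g_{mn}dy^mdy^n,\qquad Z=e^{-4A}.\tag{1.1}$$

The flux $G=F-\tau H$ is imaginary self-dual (ISD), $*G=iG$. The internal five-form is $F_5=*dZ$, and

$$dF_5=H\wedge F-\sum_I q_I\delta_I .\tag{1.2}$$

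The six-forms $\delta_I$ are supported at the positions $Y_I$ of the D3-branes and O3-planes. We write

$$V=\int\sqrt g,\qquad V_W=\int\sqrt g\,Z,\qquad Z=c+Z_0,\qquad c=V_W/V .$$

All contractions use $g$, and $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,{\rm vol}$. For symmetric tensors $|h|^2=\frac12h_{mn}\bar h^{mn}$, and $h\cdot\alpha$ is the sum of the contractions of $h$ with each index of $\alpha$. The $L^2$ product is $(\ ,\ )$. The operator $\Delta$ is the Hodge Laplacian on forms and the Lichnerowicz Laplacian on symmetric tensors. It is nonnegative on a Calabi-Yau [24].

Supergravity fails near a pointlike O3-plane, where $Z<0$. When deriving equations of motion and kinetic terms we therefore spread each source over a ball, with tension equal to charge, and assume $Z>0$. The resulting formulas are linear in $Z$. As is customary, we use them for pointlike sources by integrating over all of $X$.

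### 1.2 Earlier descriptions of warping

The massive spin 2 modes obey a scalar equation in any such background [14]. For spins 0 and 1, exact equations are known in symmetric sectors of the Klebanov-Strassler throat [15, 16, 17], and other sectors have been treated approximately [18]. Static perturbations form a triangular system [19]. We know of no earlier reduction of all the massive modes on a general background.

For the moduli, the constraints were analyzed in [1, 5, 6]. They were solved for the volume [7], axions [8] and D3-branes [9]. Frey and Mahanta [10] treated the remaining Kähler moduli and the flat complex structure directions, obtaining their kinetic terms from the linearized equations.

Warped Kähler potentials were proposed in [4, 11]. Martucci [12] found the holomorphic coordinates using Euclidean D3-branes, with the complex structure and $\tau$ frozen. Hebecker, Lüst, Schachner and Schreyer [13] computed the first warping correction to the potential. They proposed that warping shifts the four-cycle volumes by functions of the complex structure, but did not determine these functions.

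### 1.3 Summary of the paper

Section 2 derives the mass equation (2.1) for all spins. Section 3 computes the moduli space metric (3.3). For supersymmetric flux it then proves that this metric is Kähler, with potential (3.4) in the coordinates (3.5) and (3.6). This extends [12] to varying complex structure and $\tau$, and determines the shifts of [13] on the moduli space. Section 4 applies (2.1) to stability and to the masses of the lifted moduli, and checks it against two independent computations. The longer calculations are in the appendices.

We work in classical supergravity without seven-branes. We do not construct an off-shell Kähler potential for the lifted moduli; their masses are determined by (2.1).

## 2 From 11 to 4: The Massive Fluctuations

Set $\tau=i$ by an $SL(2,\mathbb R)$ transformation. The result of this section is that linearized solutions of four dimensional mass $m\neq0$, modulo gauge transformations, correspond one to one with solutions of

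$$\boxed{\;(\Delta-m^2Z)\,\phi=m\,Q^\dagger\sigma,\qquad(\Delta-m^2Z)\,\sigma=m\,Q\phi\;}\tag{2.1}$$

times a polarization. Here $Q$ is algebraic and linear in the flux, and $Q^\dagger$ is its pointwise adjoint:

| spin | $\phi$ | $\sigma$ | $Q\phi$ |
|---|---|---|---|
| 2 | a function | absent | $0$ |
| 1 | one-forms $a,\tilde a$ | a two-form | $\iota_aH+\iota_{\tilde a}{*H}$ |
| 0 | traceless $\hat h_{mn}$, functions $\varphi_1,\varphi_2$ | a three-form | $\hat h\cdot H+\varphi_1H+\varphi_2\,{*H}$ |

The fields $\phi,\sigma$ obey no gauge conditions. The statement is local on $X$, so it also applies to noncompact throats, and $m$ may be complex. The count $5+3\cdot27+42=128$ accounts for all bosonic polarizations.

### 2.1 Eleven dimensional perspective

In its rest frame a massive mode is proportional to $e^{-imt}$ and independent of the three spatial coordinates $\vec x$. We may therefore T-dualize along $\vec x$ and lift to eleven dimensions.

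These operations identify the $\vec x$-independent solutions of IIB supergravity with the solutions of eleven dimensional supergravity that are independent of $\vec x$ and of the new coordinate $u$ [23]. They commute with rotations of $\vec x$. They require potentials for certain closed forms, but a closed fluctuation $\omega\propto e^{-imt}$ always has the potential $\partial_t^{-1}\iota_t\omega$.

The background becomes a pp-wave of the type found in [20]:

$$ds_{11}^2=2\,du\,dt+Z\,du^2+g_{mn}dy^mdy^n+d\vec x^{\,2},\qquad F_4=du\wedge H.\tag{2.2}$$

To check this, reduce on $u$. The string frame metric is $-Z^{-1/2}dt^2+Z^{1/2}(g+d\vec x^{\,2})$, the string coupling is $Z^{3/4}$, and $C_1=Z^{-1}dt$. The NS flux is $H$ and the RR four-form is $Z^{-1}dt\wedge H$, up to orientation signs.

Three T-dualities give (1.1), a constant dilaton, $C_4=Z^{-1}d^4x$, and a seven-form $Z^{-1}d^4x\wedge H$. The last is dual to $F=-{*H}$, which is the ISD condition. The D3-branes become null dust moving along $\partial_t$.

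The relation of such waves to D0-branes with flux is known [21]. Light-cone gauge has been used on the maximally supersymmetric wave, and the eleven dimensional lift has been used for D0-brane fluctuations [22]. We combine these ideas for the general background (2.2).

### 2.2 Fluctuated equations

Let $h_{MN}$ and $s_{MNP}$ be the perturbations of the metric and three-form. Let $a,b,\dots$ label the nine directions $(y,\vec x)$. The vector $\partial_t$ is null and parallel, and

$$h_{tM}=0,\qquad s_{tMN}=0\tag{2.3}$$

fixes the gauge completely when $m\ne0$. Appendix A shows that the field equations are then equivalent to

$$h^a{}_a=0,\quad\partial_th_{ua}=-\nabla^bh_{ab},\quad\partial_ts_{uab}=-\nabla^cs_{cab},\quad\partial_th_{uu}=-\nabla^ah_{ua}+\tfrac13\langle H,s\rangle,\tag{2.4}$$

together with

$$\begin{aligned}(\Delta+Z\partial_t^2)\,h_{ab}&=\partial_t\big[H_{(a}{}^{cd}s_{b)cd}-\tfrac23g_{ab}\langle H,s\rangle\big],\\(\Delta+Z\partial_t^2)\,s&=-\partial_t\big[h\cdot H\pm*_9(H\wedge s)\big].\end{aligned}\tag{2.5}$$

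In (2.5) only transverse components appear, and the sign depends on the orientation of $\vec x$. Since $\partial_t=-im$, equations (2.4) give all other components explicitly.

### 2.3 Decomposition into spins

The right side of (2.5) is $\partial_t$ times a real linear map on $(h,s)$. This map is antisymmetric for the norm $|h|^2+|s|^2$, because

$$\tfrac12h^{ab}H_a{}^{cd}s_{bcd}=\langle s,h\cdot H\rangle,\qquad s'\wedge H\wedge s=-s\wedge H\wedge s'.$$

Let $j,k,l$ label $\vec x$. The traceless part of $h_{jk}$ has spin 2 and does not couple to $H$. For each direction $j$ the spin 1 fields are

$$h_{jm}=a_m,\qquad s_{klm}=\pm\epsilon_{jkl}\tilde a_m,\qquad s_{jmn}=i\sigma_{mn}.$$

The spin 0 fields are

$$h_{mn}=\hat h_{mn}+\tfrac13\varphi_1g_{mn},\quad h_{jk}=-\tfrac23\varphi_1\delta_{jk},\quad s_{jkl}=\pm\varphi_2\epsilon_{jkl},\quad s_{mnp}=i\sigma_{mnp}.$$

In both cases the norm is $|\phi|^2+|\sigma|^2$, and the map exchanges $\phi$ with $\sigma$. With suitable signs above, the $\sigma$ components of the second line of (2.5) give $Q$ as in the table. Antisymmetry gives $Q^\dagger$ in the other equation. This proves (2.1).

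The orientifold keeps $a$, $\tilde a$ and the three-form $\sigma$ odd, and the other fields even.

## 3 Moduli Space Metric and Kähler Potential

### 3.1 The metric

Let $\mathcal S$ be the locus of complex structures and $\tau$ on which the flux is ISD, near a smooth point. The moduli space $\mathcal M$ is parametrized by $\mathcal S$, the Kähler class, $c$, the D3 positions and the flat parts of $B_2,C_2,C_4$. The rescaling $g\to\lambda g$, $Z\to\lambda^{-2}Z$ is absorbed by the four dimensional metric. We use it to set $V_W=1$, which gives the Einstein frame.

Along a path in $\mathcal M$, write $\gamma=\dot g$ and

$$\mathcal H=H+dt\wedge e_H,\quad\mathcal F=F+dt\wedge e_F,\quad\mathcal F_5=F_5+dt\wedge P,\quad E=e_F-\tau e_H.$$

The Bianchi identities are

$$\dot G=dE-\dot\tau H,\qquad\dot F_5-dP=e_H\wedge F-e_F\wedge H+\sum_Iq_I\,\iota_{\dot Y_I}\delta_I .\tag{3.1}$$

Appendix B shows that each tangent vector has a unique representative with

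$$\Delta\gamma=0,\qquad P=*(Zf+d\alpha),\qquad\Delta f=0,\qquad d{*E}=-if\wedge G.\tag{3.2}$$

Here $f$ is a real two-form and $\alpha$ is a one-form. We call this harmonic gauge.

The same appendix shows that a shift vector $-\alpha/Z$ solves all the constraints. The two-derivative Lagrangian is $R_4-T(\partial_\mu\phi)$, where now $\phi$ denotes the moduli and

$$T=\frac12\int\sqrt g\,\Big[Z\big(|\gamma|^2+|f|^2\big)+\frac{|E|^2}{\tau_2}\Big]+\frac{|\dot\tau|^2}{2\tau_2^2}+\frac12\sum_Iq_I|\dot Y_I|^2 .\tag{3.3}$$

This holds for any ISD flux. It assembles the sectors studied in [7–10] into one formula, including their cross terms.

For the rest of this section the flux is supersymmetric, so $G$ is a primitive $(2,1)$-form. Then $\mathcal S$ is the complex analytic set $W=dW=0$, where $W=\int G\wedge\Omega$. Let $z$ be holomorphic coordinates on it. The sources are now pointlike, and $c$ is large enough that (3.3) is positive.

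We will show that $T=2K_{A\bar B}\dot\phi^A\dot{\bar\phi}{}^B$ with

$$\boxed{\;K=-3\log V_W+\log V-\log\Big(i\int\Omega\wedge\bar\Omega\Big)-\log\tau_2\;}\tag{3.4}$$

Functions of this form appear in [4, 11, 12]. They define a metric only once the holomorphic coordinates $\phi^A$ are given. These are $z$, the complex coordinates of the D3-branes, and

$$\beta_\Sigma=\int_\Sigma(C_2-\tau B_2),\tag{3.5}$$

$$\boxed{\;\rho_D=\int_D\Big[\tfrac12Z\,J\wedge J+iC_4+\tfrac{i\tau}2B_2\wedge B_2+i\hat B\wedge(C_2-\tau B_2)\Big]\;}\tag{3.6}$$

The curves $\Sigma$ and smooth ample divisors $D$ vary holomorphically with $z$ and avoid the sources. The classes of the $D$ form a basis of the even cohomology $H^2_+$, and the $\Sigma$ pair nondegenerately with the odd cohomology $H^2_-$. Such families exist locally by the Kodaira, Bertini and hard Lefschetz theorems.

The Lefschetz hyperplane theorem gives $b_1(D)=b_3(D)=0$. The potentials therefore exist on $D$, with the convention $\mathcal F_5=dC_4+B_2\wedge\mathcal F$.

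To define $\hat B$, fix a subspace $N\subset H^2(D,\mathbb C)$ complementary to $H^{2,0}\oplus H^{1,1}$, for example $H^{0,2}$ at a base point. Then $\hat B$ is any closed complex two-form on $D$ with

$$\hat B^{0,2}=B_2^{0,2},\qquad[\hat B]\in N.\tag{3.7}$$

When $B_2^{0,2}=0$ we can take $\hat B=0$. Then ${\rm Re}\,\rho_D$ is the Euclidean D3-brane action used in [12].

### 3.2 Complex structure of the moduli space

A harmonic $\gamma$ is equivalent to a harmonic $(1,1)$-form $\eta$ and a harmonic Beltrami differential $\mu$ [25]. They satisfy

$$\dot J=\eta,\qquad\dot\Omega=k\Omega+\chi,\qquad|\gamma|^2=|\eta|^2+4|\mu|^2,\qquad\chi\wedge\bar\chi=-|\mu|^2\,\Omega\wedge\bar\Omega .$$

Here $k$ is constant on $X$ and $\chi=\mu\cdot\Omega$ has type $(2,1)$.

Let $\Lambda$ be contraction with $J$. We use two facts. First, any two-form satisfies

$$*\omega=\tfrac12(\Lambda\omega)J^2-J\wedge\omega+2J\wedge(\omega^{2,0}+\omega^{0,2}).\tag{3.8}$$

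Second, for a function $\psi$ and a $(0,2)$-form $\nu$,

$$\bar\partial\psi\wedge J^2+J\wedge\partial\nu=0\quad\Longrightarrow\quad\psi\text{ is constant}.\tag{3.9}$$

Indeed, applying $\partial$ gives $\Delta\psi=0$.

The flux remains primitive along the path, so $d(J\wedge E)=-\eta\wedge G$. Adding the last equation of (3.2) gives

$$d\big[\tfrac12(\Lambda E)J^2+2J\wedge(E^{2,0}+E^{0,2})\big]=-(\eta+if)\wedge G.$$

The right side has no $(2,3)$ part. By (3.9), $\Lambda E$ is constant, and it vanishes because it is orientifold odd.

It follows that $\bar\partial^\dagger E^{0,2}=0$. Also $\bar\partial E^{0,2}=\dot G^{0,3}=0$. Since $h^{0,2}(X)=0$, we get $E^{0,2}=0$.

Thus $E=E'+E''$, with $E'$ primitive of type $(1,1)$ and $E''$ of type $(2,0)$. The remaining conditions, including that $G$ stays of type $(2,1)$, split as

$$\begin{aligned}\bar\partial E'&=\mu\cdot G+\dot\tau H^{1,2},&2J\wedge dE'&=-(\eta-if)\wedge G,\\\partial E''&=\bar\mu\cdot G,&2J\wedge dE''&=-(\eta+if)\wedge G.\end{aligned}\tag{3.10}$$

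Conversely, take a solution of (3.10) with $(\mu,\dot\tau)$ tangent to $\mathcal S$, and any D3 velocities. Then (1.2), (3.1) and (3.2) determine $\dot Z$ and $P$, and hence a tangent vector.

The system (3.10) is complex linear in

$$\big(\mu,\ \dot\tau,\ \eta-if,\ E',\ \overline{E''},\ \dot Y^{1,0}\big).\tag{3.11}$$

Multiplying these by $i$ defines an almost complex structure $\mathbb I$ on $\mathcal M$, which preserves (3.3). Appendix C shows that the functions listed in section 3.1 are $\mathbb I$-holomorphic coordinates. In particular $\mathbb I$ is integrable.

### 3.3 The Kähler potential

Let $d^cK=-dK\circ\mathbb I$. We must show that $dd^cK(v,\mathbb Iv)=2T(v)$ for every tangent vector $v$.

With $V_W=1$, the first two terms of (3.4) reduce to $\log V$, whose derivative is $\Lambda\eta$. Since $\mathbb I$ sends $(\eta,f)$ to $(f,-\eta)$,

$$d^c\log V=-\vartheta,\qquad\vartheta(v)=\Lambda f=\int J\wedge P_v.$$

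Extend $v$ and $w=\mathbb Iv$ from the given point to commuting vector fields on $\mathcal M$. Harmonic gauge lifts them to vector fields $\tilde v,\tilde w$ on the family of internal spaces. We write $\delta_v,\delta_w$ for the Lie derivatives. The commutator $\Xi=[\tilde v,\tilde w]$ is tangent to $X$.

Regard $\mathcal H,\mathcal F,\mathcal F_5$ as forms on the family. Up to an exact form on $X$, Cartan's formula gives

$$\delta_vP_w-\delta_wP_v=\iota_\Xi F_5+\iota_{\tilde w}\iota_{\tilde v}\,d\mathcal F_5 .$$

Insert the Bianchi identity. The terms containing $F$ or $H$ vanish when wedged with $J$, by primitivity. Therefore

$$\begin{aligned}d\vartheta(v,w)={}&\int(\eta_v\wedge P_w-\eta_w\wedge P_v)+\frac1{\tau_2}{\rm Im}\int J\wedge\bar E_v\wedge E_w\\&-\sum_Iq_I\,J(\dot Y_{I,v},\dot Y_{I,w})+\int J\wedge\iota_\Xi{*dZ}.\end{aligned}\tag{3.12}$$

By (3.2), (3.8) and $E_w=iE'-iE''$, the first three terms are

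$$-\int\sqrt g\,Z(|\eta|^2+|f|^2)-\frac{(E,E)}{\tau_2}-\sum_Iq_I|\dot Y_I|^2.$$

The last term is $\int\sqrt g\,Z\,{\rm div}(I\Xi)$, where $I$ is the complex structure of $X$. To evaluate it, use $\mathcal L_\Xi\Omega=[\delta_v,\delta_w]\Omega$. Differentiating $\chi_w\wedge\bar\Omega=0$ gives $\delta_v\chi_w\wedge\bar\Omega=-\chi_w\wedge\bar\chi_v$. Hence

$$\tfrac12\big({\rm div}\,\Xi-i\,{\rm div}\,I\Xi\big)\,\Omega\wedge\bar\Omega={\rm const}\cdot\Omega\wedge\bar\Omega+\chi_v\wedge\bar\chi_w-\chi_w\wedge\bar\chi_v .$$

Now $\chi_w=i\chi_v$, and a divergence has zero average. So

$${\rm div}(I\Xi)=-4|\mu|^2+4\langle|\mu|^2\rangle_X,\tag{3.13}$$

where $\langle\ \rangle_X$ is the unwarped average. A closely related identity is known for polarized families [26].

Collecting terms,

$$dd^c\log V(v,\mathbb Iv)=2T(v)-4\langle|\mu|^2\rangle_X-|\dot\tau|^2/\tau_2^2 .$$

The last two terms of (3.4) contribute $4\langle|\mu|^2\rangle_X$, the Weil-Petersson metric [25], and $|\dot\tau|^2/\tau_2^2$. This proves the claim.

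To compare with [13], let $\mathcal V$ be the unwarped volume as a function of the divisor volumes. Applying it to the Kähler form $\sqrt c\,J$ gives

$$-3\log V_W+\log V=-2\log\mathcal V\big({\rm Re}\,\rho_D-\mathfrak f_D\big),$$

$$\mathfrak f_D=\int_D\Big[\tfrac12Z_0J^2-\tfrac{\tau_2}2B_2^2-{\rm Im}\big(\hat B\wedge(C_2-\tau B_2)\big)\Big].\tag{3.14}$$

The shifts $\mathfrak f_D$ also depend on ratios of Kähler moduli, so $K$ is an implicit function of $\rho_D$, as in [12].

## 4 Masses and Mixing

We return to general ISD flux. Write $\Phi=(\phi,\sigma)$ and $\mathcal Q\Phi=(Q^\dagger\sigma,Q\phi)$. Then (2.1) reads $(\Delta-m\mathcal Q-m^2Z)\Phi=0$, with $\mathcal Q$ Hermitian.

### 4.1 Stability and orthogonality

Take $X$ compact, or a mode that decays fast enough to integrate by parts. Then

$$(\Phi,\Delta\Phi)-m\,(\Phi,\mathcal Q\Phi)-m^2(\Phi,Z\Phi)=0.$$

The coefficients are real and the first is nonnegative. If $(\Phi,Z\Phi)>0$, the discriminant is nonnegative and $m$ is real.

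So when $Z>0$ there are no tachyons of any spin, even if the flux breaks supersymmetry. With pointlike O3-planes, an unstable mode would need $(\Phi,Z\Phi)\le0$. It would be dominated by the region where supergravity does not apply.

Subtracting the equations for two real masses $m_1\ne m_2$ gives

$$\big(\Phi_1,\,[(m_1+m_2)Z+\mathcal Q]\,\Phi_2\big)=0.\tag{4.1}$$

This replaces the warped orthogonality relations of [1] when flux is present.

The flux is primitive, so $\phi=0$, $\sigma=\psi J$ solves the spin 1 equations whenever $\psi$ solves the spin 2 equation. Every massive graviton thus has a degenerate vector, with or without supersymmetry. For the Klebanov-Strassler throat this degeneracy was found in [16].

### 4.2 Flux-induced masses of the moduli

At large $c$ the lifted moduli have $m=O(1/c)$. Let $\Pi$ project on $\ker\Delta$, and let $\Delta^{-1}$ vanish on that kernel. With $\Phi_0=\Pi\Phi$, the nonzero modes of (2.1) give

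$$\Phi=\Phi_0+m\,\Delta^{-1}\mathcal Q\Phi_0+O(c^{-2}).$$

Substituting in the projected equation and dividing by $m$,

$$\Pi\mathcal Q\Phi_0=-m\,\Pi\big(Z+\mathcal Q\Delta^{-1}\mathcal Q+O(c^{-1})\big)\Phi_0 .$$

In the spin 0 sector, define the finite matrices

$$Q_0=\Pi Q\Pi,\qquad\mathcal K=\Pi(Z+Q^\dagger\Delta^{-1}Q)\Pi,\qquad\mathcal K'=\Pi(Z+Q\Delta^{-1}Q^\dagger)\Pi .$$

Eliminating $\sigma_0$, we find

$$Q_0^\dagger\,\mathcal K'^{-1}Q_0\,\phi_0=m^2\,\mathcal K\,\phi_0,\tag{4.2}$$

with relative corrections of order $c^{-2}$.

At leading order $m^2=Q_0^\dagger Q_0/c^2$, the mass matrix of the unwarped flux potential. Equation (4.2) gives its complete first correction, from both kinetic and potential terms. The warp factor and the exchange of KK modes enter at the same order.

### 4.3 Two checks

**Flat directions.** At $\tau=i$, take a traceless $\gamma$ and set $\phi=(\gamma,-\dot\tau_2,-\dot\tau_1)$. Varying the ISD condition $F-\tau_1H+\tau_2{*H}=0$ gives

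$$de_H-*de_F=Q\phi .$$

Choose the axion and D3 velocities so that $f=0$, $\dot Y_I=0$ and $E$ has no harmonic part. Then $e_H$ and $e_F$ are coexact, so $(E,E)=(Q\phi,\Delta^{-1}Q\phi)$. Equation (3.3) becomes $T=\frac12(\phi,\mathcal K\phi)$. The matrix $\mathcal K$, obtained in eleven dimensions, therefore agrees with the metric obtained in ten.

**The Klebanov-Strassler throat.** Let $r$ be the radial coordinate, $\epsilon$ the deformation parameter and $M$ the RR flux. Set $\kappa^3=(\sinh2r-2r)/(2\sinh^3r)$, so that $g^{rr}=6\kappa^2\epsilon^{-4/3}$.

Benna et al. [17] derived two coupled scalar equations, their (44) and (45), directly in IIB. After multiplication by $g^{rr}$, these contain the term $m^2Z$ and the off-diagonal coefficients

$$g^{rr}\,\tfrac38(g_sM\alpha')^2\epsilon^{-4/3}\kappa\,m^2\qquad\text{and}\qquad g^{rr}\,\tfrac{16}9\kappa.$$

A constant rescaling of one function makes both equal to $2\sqrt6\,g_sM\alpha'\epsilon^{-2}\kappa^3\,m$.

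Their metric mode has $\hat h_{13}=\hat h_{24}$ in the standard orthonormal frame. For this mode our table, together with their equation (19), gives

$$\frac{|Q\phi|}{|\phi|}=|H_{r12}+H_{r34}|=\frac{g_sM\alpha'}2\cdot\frac{\sqrt6\,\kappa}{\epsilon^{2/3}}\cdot\frac{4\kappa^2}{\epsilon^{4/3}}=2\sqrt6\,g_sM\alpha'\epsilon^{-2}\kappa^3 .$$

The flux coupling agrees in both radial dependence and normalization.

## A Light-cone equations

The field equations are $d{*F_4}+\frac12F_4\wedge F_4=0$ and

$$R_{MN}=S_{MN}+\tfrac12\varrho\,U_MU_N,\qquad S_{MN}=\tfrac1{12}F_{MPQR}F_N{}^{PQR}-\tfrac1{144}g_{MN}F_{PQRS}F^{PQRS}.$$

The dust has density $\varrho$ and background velocity $U=\partial_t$.

In (2.2), $g^{ut}=1$, $g^{tt}=-Z$ and $g^{uu}=0$, so an upper $u$ index equals a lower $t$ index. The only Christoffel symbols containing $Z$ are $\Gamma^a_{uu}=-\frac12\partial^aZ$ and $\Gamma^t_{ua}=\frac12\partial_aZ$.

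**Gauge.** A diffeomorphism shifts $h_{tM}$ by $\partial_t\xi_M+\partial_M\xi_t$. The condition $h_{tM}=0$ fixes $\xi_t$ and then the other components uniquely. Subtracting $d(\partial_t^{-1}\iota_ts)$ sets $s_{tMN}=0$. An exact form with no $t$ leg is independent of $t$, so no residual freedom remains.

**Dust.** In this gauge $\delta\Gamma^M_{tt}=0$, so the geodesic equation gives $\delta U=0$. Continuity gives $\delta\varrho=-\frac12\varrho\,h^a{}_a$. The dust thus affects only the $uu$ equation, through a trace that is about to vanish.

**Einstein equations.** With $V_M=\nabla^Nh_{MN}-\frac12\partial_Mh^a{}_a$,

$$2\delta R_{MN}=\Delta_{11}h_{MN}+\nabla_MV_N+\nabla_NV_M.$$

Since $\partial_t$ is parallel, $\Delta_{11}h_{tM}=0$. The Christoffel symbols above give $\Delta_{11}h_{ab}=(\Delta+Z\partial_t^2)h_{ab}$.

The only component of $F_4$ with upper indices is $F^{tabc}=H^{abc}$, and $(ds)_{tabc}=\partial_ts_{abc}$. Hence $\delta(F_{PQRS}F^{PQRS})=48\,\partial_t\langle H,s\rangle$, and

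$$\delta S_{tt}=\delta S_{ta}=0,\qquad\delta S_{tu}=\tfrac16\partial_t\langle H,s\rangle,\qquad\delta S_{ab}=\partial_t\big[\tfrac12H_{(a}{}^{cd}s_{b)cd}-\tfrac13g_{ab}\langle H,s\rangle\big].$$

The $tt$ equation gives $V_t=0$, that is $h^a{}_a=0$. The $ta$ equation gives $V_a=0$, and the $tu$ equation gives $V_u=\frac13\langle H,s\rangle$. These are the metric constraints in (2.4). The $ab$ equation is then the first line of (2.5).

**Four-form equation.** Since $h$ is traceless, the linearized equation is $d{*\hat F}+F_4\wedge ds=0$, with

$$\hat F=ds-du\wedge(h\cdot H).$$

Consider the components of $\nabla_M\hat F^{MNPQ}$. The Chern-Simons term does not contribute to those with an upper $u$.

The $uab$ component is $-\partial_t(\partial_ts_u{}^{ab}+\nabla_cs^{cab})$, which gives the remaining constraint in (2.4). The $uta$ component is its divergence.

For the $abc$ component let $s_u$ be the two-form $s_{uab}$, so that $\partial_ts_u=d^\dagger s$. This component is

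$$\partial_t\big(-ds_u-Z\partial_ts-h\cdot H\big)-d^\dagger ds=-(\Delta+Z\partial_t^2)s-\partial_t(h\cdot H).$$

It must equal $\pm*_9(H\wedge\partial_ts)$, which is the second line of (2.5).

**Remaining components.** Let $\mathcal E$ denote the linearized equations. The identity $\nabla_N\mathcal E^{NPQ}=0$ gives $\partial_t\mathcal E^{tab}=0$, so the four-form equation holds in full. The contracted Bianchi identity then gives $\partial_t\mathcal E_{ua}=0$, and next $\partial_t\mathcal E_{uu}=0$. As $m\neq0$, all the equations are satisfied.

## B Constraints for time dependent moduli

We follow the Hamiltonian approach of [6]. For fields homogeneous and isotropic in $\vec x$, the five-form is $(1+\star)\mathcal F_5$. Its dynamics follows from the term $-\frac12|\mathcal F_5|^2$, with the Bianchi identity imposed.

The static solutions are stationary points of the potential, with value zero. The two-derivative action is therefore the kinetic energy along the family, extremized over the shift vector and the time components of the potentials.

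Replace $\eta_{\mu\nu}$ in (1.1) by $-dt^2+a^2d\vec x^{\,2}$. The ADM kinetic term, together with the matter terms, gives $a^3[-6V_W\dot a^2/a^2-6\dot V_W\dot a/a+T_0]$, where

$$T_0=\int\sqrt g\,\Big[\frac Z4\big({\rm tr}\,\gamma^2-({\rm tr}\,\gamma)^2\big)-\frac{\dot Z}2{\rm tr}\,\gamma+\frac{Z|\dot\tau|^2}{2\tau_2^2}+\frac{|E|^2}{2\tau_2}+\frac{|P|^2}{2Z}\Big]+\frac12\sum_Iq_I|\dot Y_I|^2.$$

For $V_W=1$ the terms in $\dot a$ are those of four dimensional Einstein gravity.

**Gauss laws.** The time components of the potentials act by

$$\delta E=d\lambda,\qquad\delta P=-{\rm Im}(\bar\lambda\wedge G)/\tau_2+d\lambda_3.\tag{B.1}$$

With $\hat f=Z^{-1}{*P}$, stationarity of $T_0$ requires

$$d\hat f=0,\qquad d{*E}=-i\hat f\wedge G.\tag{B.2}$$

**Momentum constraint.** A shift vector $\zeta$ adds

$$\big(\mathcal L_\zeta g,\ \zeta(Z),\ \iota_\zeta G,\ \iota_\zeta F_5,\ -\zeta\big)\quad\text{to}\quad(\gamma,\dot Z,E,P,\dot Y).$$

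We use $\iota_\zeta{*\omega}=*(\omega\wedge\zeta)$, which implies $*\iota_\zeta G=i\zeta\wedge G$. We also use $\dot F_5=*(d\dot Z-\gamma\cdot dZ+\frac12{\rm tr}\,\gamma\,dZ)$. The variation of $T_0$ has four parts:

- Gravity gives $-\int\sqrt g\,Z\zeta^n(\nabla^m\gamma_{mn}-\partial_n{\rm tr}\,\gamma)+\int\zeta\wedge\dot F_5$.
- The three-forms give $-\int\zeta\wedge(e_H\wedge F-e_F\wedge H)$.
- The sources give $-\sum_Iq_I\int\zeta\wedge\iota_{\dot Y_I}\delta_I$.
- The five-form gives $-\int\zeta\wedge dZ\wedge*\hat f$.

By (3.1), the terms without an explicit factor of $Z$ add up to $\int Z\,\zeta\wedge d{*\hat f}$. Thus

$$\delta_\zeta T_0=-\int\sqrt g\,Z\,\zeta^n\big[\nabla^m(\gamma_{mn}+\hat f_{mn})-\partial_n{\rm tr}\,\gamma\big].\tag{B.3}$$

**Harmonic gauge.** A unique diffeomorphism makes $\gamma$ harmonic. It is then transverse, with constant trace.

For each harmonic $f$, the equation $d{*E}=-if\wedge G$ can be solved for $\lambda$ in (B.1), because $b_5(X)=0$. Let $\lambda_f$ be the part linear in $f$, so that $d{*d\lambda_f}=-if\wedge G$.

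We still need $P-Z{*f}$ to have no harmonic part. This is a linear equation for $f$, whose matrix on harmonic forms $\omega$ is

$$(\omega,Zf)+{\rm Re}\,(d\lambda_\omega,d\lambda_f)/\tau_2 .$$

The matrix is positive, so $f$ is unique. Finally $\lambda_3$ removes the exact part of $P-Z{*f}$, and the coexact part is $*d\alpha$. This establishes (3.2).

**Solution.** Start in harmonic gauge and apply the shift $\xi=-\alpha/Z$. Compensators of this form appear in [7, 8]. The new fields are

$$\hat f=f-d\xi,\qquad E+\iota_\xi G,\qquad\gamma+\mathcal L_\xi g .$$

They satisfy (B.2), since $d{*\iota_\xi G}=i\,d\xi\wedge G$. The bracket in (B.3) becomes

$$2\nabla^m\nabla_n\xi_m-2\nabla_n\nabla^m\xi_m=2R_{nm}\xi^m=0.$$

All constraints are therefore solved.

Since $T_0$ is quadratic, its stationary value is $T_0+\frac12\delta_\xi T_0$, evaluated in harmonic gauge. There $\hat f=f+d\alpha/Z$, and (B.3) gives

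$$\delta_\xi T_0=-\int\sqrt g\,Z^{-1}|d\alpha|^2.$$

This cancels the $|d\alpha|^2$ term in $|P|^2/2Z$, and the cross term $(f,d\alpha)$ vanishes. The terms with ${\rm tr}\,\gamma$ combine into $-\frac12{\rm tr}\,\gamma\,\dot V_W=0$. What remains is (3.3).

## C Holomorphic coordinates

Consider the complex tangent vector $v+i\mathbb Iv$, and extend all velocities complex linearly. We must show that it annihilates each coordinate.

All the quantities (3.11) vanish on this vector. Hence $\mu=0$, $\dot\tau=0$ and $\eta=if$. Moreover $E$ has type $(2,0)$, $\dot Y$ has type $(0,1)$, and $e_H=\frac i{2\tau_2}(E-\bar E)$ has no $(0,2)$ part.

**Complex structure and D3-branes.** Clearly $\dot z=0$. Let $\delta$ be the derivative along the harmonic lift, and let $y^i$ be local holomorphic coordinates on the family over $\mathcal S$.

Since $\mu=0$ and $\dot z=0$, the functions $\delta y^i$ define a holomorphic vector field on $X$. There are none, so $\delta y^i=0$. It follows that the $y^i(Y_I)$ are holomorphic. It also follows that $\delta$ never lowers the number of holomorphic legs of a form.

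**Two-form moduli.** To follow $\Sigma$ or $D$, add to the lift a vector field $n$ of type $(0,1)$ on $X$. This keeps $\delta y^i=0$. It replaces $E$, $e_H$, $P$ by

$$\hat E=E+\iota_nG,\qquad\hat e_H=e_H+\iota_nH,\qquad\hat P=P+\iota_nF_5.$$

Again $\hat E$ has type $(2,0)$ and $\hat e_H$ has no $(0,2)$ part. In particular $\delta\beta_\Sigma=\int_\Sigma\hat E=0$.

**The warped volume of $D$.** The identity $*\partial Z=-\frac i2\partial Z\wedge J^2$ gives

$$d\big(\tfrac12ZJ^2\big)+iF_5=\partial Z\wedge J^2,\tag{C.1}$$

which has type $(3,2)$. Using the harmonic lift, let $\mathcal U=\delta(\frac12ZJ^2)+iP$. By (3.8) and $\eta=if$,

$$\mathcal U=\tfrac12\psi J^2-iJ\wedge d\alpha+2iJ\wedge\big((d\alpha)^{2,0}+(d\alpha)^{0,2}\big),\qquad\psi=\dot Z+i\Lambda(Zf+d\alpha).$$

By (3.1) and (C.1),

$$d\,\mathcal U=\delta(\partial Z\wedge J^2)-i\Big(e_H\wedge G-E\wedge H+\sum_Iq_I\,\iota_{\dot Y_I}\delta_I\Big).$$

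No term on the right has a $(2,3)$ part. So $\psi$ is constant by (3.9), which also holds for distributions.

Since $\dot V_W=0$, we have $\int\sqrt g\,\psi=-\Lambda(\eta-if)=0$. Thus $\psi=0$ and $\int_D\mathcal U=0$.

Adding $n$ contributes $\iota_n(\partial Z\wedge J^2)$, which has type $(3,1)$ and vanishes on $D$. Hence

$$\delta\int_D\tfrac12ZJ^2+i\int_D\hat P=0.\tag{C.2}$$

**The potentials.** Write $A_2=C_2-\tau B_2$, so that $dA_2=G$ on $D$. If an exact form $d\theta$ on $D$ has no $(0,2)$ part, then

$$\int_Dd\theta\wedge A_2=0.\tag{C.3}$$

Indeed, $h^{0,1}(D)=0$ gives $\theta^{0,1}=\bar\partial p$ for a function $p$. The integral is then $\int\theta^{0,1}\wedge G=\int dp\wedge G=0$.

A form $\hat B$ satisfying (3.7) exists because $B_2^{0,2}$ is $\bar\partial$-closed on a surface. By (C.3), $\rho_D$ does not depend on the choice.

Let $\lambda$ be the contraction of the lifted vector with $B_2$, so that $\delta B_2=\hat e_H+d\lambda$. From $dC_4=\mathcal F_5-B_2\wedge\mathcal F$ and one integration by parts,

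$$\delta\int_D\Big(C_4+\frac\tau2B_2^2\Big)=\int_D\big(\hat P-\lambda\wedge G-B_2\wedge\hat E\big).\tag{C.4}$$

The form $\delta\hat B-d\lambda=\hat e_H-\delta(B_2-\hat B)$ is closed and has no $(0,2)$ part. Its class lies in both $N$ and $H^{2,0}\oplus H^{1,1}$, so it is exact. Applying (C.3),

$$\delta\int_D\hat B\wedge A_2=\int_D\big(\lambda\wedge G+\hat B\wedge\hat E\big).\tag{C.5}$$

By type, $(B_2-\hat B)\wedge\hat E=0$. So (C.4) and (C.5) add up to $\int_D\hat P$, and (C.2) gives $\delta\rho_D=0$.

**Independence.** Flat shifts of $C_4$ move only the $\rho_D$, and do so nondegenerately. Flat shifts of $C_2$ move the $\beta_\Sigma$ nondegenerately, and fix $z$ and $Y_I$. The differentials of all our functions are therefore linearly independent over $\mathbb C$. Their number is

$$\dim_{\mathbb C}\mathcal S+3N_{D3}+h^{1,1}_-+h^{1,1}_+=\tfrac12\dim_{\mathbb R}\mathcal M,$$

so they are holomorphic coordinates.

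## References

[1] G. Shiu, G. Torroba, B. Underwood and M. R. Douglas, arXiv:0803.3068.

[2] S. B. Giddings, S. Kachru and J. Polchinski, hep-th/0105097.

[3] I. R. Klebanov and M. J. Strassler, hep-th/0007191.

[4] O. DeWolfe and S. B. Giddings, hep-th/0208123.

[5] S. B. Giddings and A. Maharana, hep-th/0507158.

[6] M. R. Douglas and G. Torroba, arXiv:0805.3700.

[7] A. R. Frey, G. Torroba, B. Underwood and M. R. Douglas, arXiv:0810.5768.

[8] A. R. Frey and J. Roberts, arXiv:1308.0323.

[9] B. Cownden, A. R. Frey, M. C. D. Marsh and B. Underwood, arXiv:1609.05904.

[10] A. R. Frey and R. Mahanta, arXiv:2501.08623.

[11] P. Koerber and L. Martucci, arXiv:0707.1038.

[12] L. Martucci, arXiv:0902.4031, arXiv:1411.2623 and arXiv:1610.02403.

[13] A. Hebecker, S. Lüst, A. Schachner and S. Schreyer, arXiv:2512.17995.

[14] C. Bachas and J. Estes, arXiv:1103.2800.

[15] M. Berg, M. Haack and W. Mück, hep-th/0612224.

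[16] A. Dymarsky and D. Melnikov, arXiv:0710.4517.

[17] M. K. Benna, A. Dymarsky, I. R. Klebanov and A. Solovyov, arXiv:0712.4404.

[18] A. R. Frey and A. Maharana, hep-th/0603233; M. Chemtob, arXiv:2209.15503.

[19] S. Gandhi, L. McAllister and S. Sjörs, arXiv:1106.0002.

[20] C. M. Hull, Phys. Lett. B 139 (1984) 39.

[21] M. Cvetič, H. Lü and C. N. Pope, hep-th/0203229.

[22] T. Kimura and K. Yoshida, hep-th/0307193; Y. Sekino and T. Yoneya, hep-th/9907029; A. Biggs and J. Maldacena, arXiv:2303.09974.

[23] E. Bergshoeff, C. M. Hull and T. Ortín, hep-th/9504081.

[24] X. Dai, X. Wang and G. Wei, Invent. Math. 161 (2005) 151.

[25] P. Candelas and X. de la Ossa, Nucl. Phys. B 355 (1991) 455.

[26] M. Braun, Y.-J. Choi and G. Schumacher, *Kähler forms for families of Calabi-Yau manifolds*, Publ. RIMS 56 (2020).
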